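# Erasing Types in Action Algebras and Division Allegories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the untyping theorem for action algebras, action lattices and division allegories: a well-typed inequation without the constants $0$ and $\top$ holds in all many-object models as soon as it holds in all one-object models. The cases of action algebras and division allegories were left open by Pous. We regard type erasure as a morphism of syntactic virtual double categories, and we fold a many-object model into a graded one-object model. No cut elimination is needed, and for action logic erasure has a left inverse even on proofs. For concrete binary relations, we show that untyping holds for composition, union, intersection, residuals and star, and fails once either identity or converse is added.

## 1. Introduction

The algebra of relations and programs comes in two forms. In the untyped form, such as Kleene algebras [Koz94a] or Pratt's action algebras [Pra91], any two elements can be multiplied. In the typed form, such as allegories [FS90] or rectangular matrices, every element has a source and a target, and the structure is a category. The two forms share their axioms. Proof systems and decision procedures are usually developed for the first, while applications often need the second.

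An *untyping theorem* connects them. It says that a well-typed inequation which follows from the untyped axioms also follows from the typed ones. This is not automatic, since an untyped derivation may pass through terms that have no type. Pous [Pou12], following Kozen [Koz98], proved such theorems for semirings, Kleene algebras and residuated lattices. He also showed that $0$ and $\top$ must be excluded when residuals are present. He left open the cases of action algebras and division allegories, and asked whether category theory could single out a general class of structures in which types can be erased.

In this paper, we settle both cases and provide such a class. We have three goals:

1. to treat the inductive Kleene star together with residuals, without a cut-free calculus;
2. to treat distributivity, converse and the modular law by a general criterion;
3. to determine what happens for actual binary relations.

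### 1.1. Syntax and Semantics

Our syntax follows Nasu's internal logic of virtual double categories [Nas24]. There, formulas have a source and a target, proofs have a path of formulas as input, and each connective is a separate universal property. The syntax is itself a virtual double category, which is universal among the models.

We use this in two ways. First, the universal property reduces a statement about all derivations to the construction of a span of models. Second, cells are primitive data, so we may prescribe where they exist and then check the connectives one at a time.

The obvious way to turn a category into a one-object structure is to take matrices, but residuals obstruct it. If $x$ is a matrix with one nonzero entry, then $x/x$ has whole columns of entries $\top$, and these contaminate later products. We instead number the types by a cyclic group, give a term of type $n\nrightarrow m$ the *degree* $m-n$, and allow a cell only when the degrees of its two sides agree. A residual then stays on one diagonal, and its other entries never reach the entry that matters.

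### 1.2. Realizing the goals

The results are summarized below.

| Models | Operations in terms | Untyping | Reference |
|---|---|---|---|
| Action algebras and lattices | $1,\cdot,\backslash,/,\vee,{}^*$, and $\wedge$ for lattices | holds, also for proofs | 4.4, 4.5 |
| Division allegories | $1,\cdot,\backslash,/,\vee,\wedge,{}^\circ$, optionally ${}^*$ | holds | 5.2, 5.4 |
| Binary relations | $\cdot,\backslash,/,\vee,\wedge,{}^*$ | holds | 6.1 |
| Binary relations | $\cdot,\backslash,/,\vee,\wedge$ with $1$ or ${}^\circ$ | fails | 6.2, 6.3 |

Proposition 3.4 characterizes the Horn theories that admit untyping, and Theorem 5.2 gives a sufficient condition that is easy to check. Section 7 adds hypotheses and certain occurrences of the constants.

### 1.3. Related Work

The closest work is [Pou12]. It treats the star without residuals, and residuals without the star. The latter proof inspects cut-free derivations. No finitary cut-free calculus is known for action algebras, whose equational theory is undecidable [Kuz21]. The infinitary calculi of [Pal07, DP18] describe the $*$-continuous case, whose theory is strictly stronger [Bus07]. Corollary 4.5 covers both cases and contains Pous's theorem for residuated lattices. Kozen [Koz98] treats universal formulas of Kleene algebra that avoid $1$ and ${}^*$. To our knowledge, the two open cases have not been settled since [Pou12].

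Several ingredients are classical. Group-valued invariants of residuated terms are familiar from the Lambek calculus [Pen94]. The passage between gradings and many objects underlies the smash products of [CM84]. Adjoining bounds to a residuated structure is standard [GJKO07], as are conuclei [MT10] and matrix constructions [Con71, Koz94a, FS90]. The type theory of [Nas24] reformulates that of New and Licata [NL23], and the erasure problem is not considered in [Nas24].

### 1.4. Outline

Section 2 fixes terminology, and Section 3 introduces the syntax and the erasure map. Sections 4, 5 and 6 address the three goals in order. Section 7 treats hypotheses and constants.

## 2. Preliminaries on Virtual Double Categories

We only need virtual double categories whose tight arrows are identities.

**Definition 2.1** (cf. [CS10]). A *virtual double category* (VDC) $\mathbb D$ consists of:

- objects, and *loose arrows* $A\colon n\nrightarrow m$ between them;
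- for each path $\Gamma=(A_1,\dots,A_k)$ from $n$ to $m$, with $k\ge0$, and each $C\colon n\nrightarrow m$, a set $\mathbb D(\Gamma;C)$ of *cells* $\Gamma\Rightarrow C$;
- identity cells, and an associative and unital substitution of cells $\Gamma_j\Rightarrow B_j$ into a cell $B_1,\dots,B_k\Rightarrow C$.

We call $(\Gamma;C)$ the *frame* of a cell. A VDC with one object is a multicategory.

**Definition 2.2.** Each connective below is a loose arrow with universal cells. Substitution with these cells must induce the stated bijection whenever both sides are well typed.

| Connective | Universal cells | Bijection |
|---|---|---|
| $1_n$ | $()\Rightarrow 1_n$ | $\mathbb D(\Theta,1_n,\Xi;C)\cong\mathbb D(\Theta,\Xi;C)$ |
| $A\cdot B$ | $A,B\Rightarrow A\cdot B$ | $\mathbb D(\Theta,A\cdot B,\Xi;C)\cong\mathbb D(\Theta,A,B,\Xi;C)$ |
| $A\backslash B$ | $A,A\backslash B\Rightarrow B$ | $\mathbb D(\Gamma;A\backslash B)\cong\mathbb D(A,\Gamma;B)$ |
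| $B/A$ | $B/A,A\Rightarrow B$ | $\mathbb D(\Gamma;B/A)\cong\mathbb D(\Gamma,A;B)$ |
| $A\wedge B$ | projections | $\mathbb D(\Gamma;A\wedge B)\cong\mathbb D(\Gamma;A)\times\mathbb D(\Gamma;B)$ |
| $A\vee B$ | injections | $\mathbb D(\Theta,A\vee B,\Xi;C)\cong\mathbb D(\Theta,A,\Xi;C)\times\mathbb D(\Theta,B,\Xi;C)$ |

A *star* of $A\colon n\nrightarrow n$ is a loose arrow $A^*$ with cells $\mathsf{nil}\colon()\Rightarrow A^*$ and $\mathsf{cons}\colon A,A^*\Rightarrow A^*$. For all $f\colon\Gamma\Rightarrow C$ and $e\colon A,C\Rightarrow C$, there must be a unique $h\colon A^*,\Gamma\Rightarrow C$ with
$$h\{\mathsf{nil}\}=f,\qquad h\{\mathsf{cons}\}=e\{h\},$$
where braces denote substitution for $A^*$ and for $C$, respectively.

Fix $\Omega\subseteq\{\wedge,\vee,{}^*\}$. An *$\Omega$-VDC* has chosen $1,\cdot,\backslash,/$ and chosen connectives in $\Omega$. A *strict morphism* preserves the VDC structure, these choices, and their universal cells.

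A VDC is *thin* if each frame has at most one cell, and $a\le b$, meaning that there is a cell $a\Rightarrow b$, is a partial order. A thin $\Omega$-VDC is thus an ordered category in which
$$ab\le c\iff b\le a\backslash c\iff a\le c/b,$$
with binary meets, joins or stars as specified by $\Omega$.

**Lemma 2.3.** *In the thin case, $a^*$ is a star if and only if it is the least $r$ with $1\le r$, $rr\le r$ and $a\le r$.*

*Proof.* The star property says that $1\le a^*$, that $aa^*\le a^*$, and that $b\le c$ and $ac\le c$ imply $a^*b\le c$. These give $a\le a^*$. Taking $b=c=a^*$ gives transitivity, and taking $b=1$, $c=r$ gives minimality.

Conversely, the least such $r$ satisfies $1\le r$ and $ar\le r$. If $b\le c$ and $ac\le c$, then $c/c$ is reflexive, transitive and above $a$. Hence $r\le c/c$ and $rb\le c$. ∎

**Example 2.4.** A *typed action algebra* is a thin $\{\vee,{}^*\}$-VDC whose hom-sets have least elements $0$. A *typed action lattice* also has $\wedge$. With one object, these are the structures of [Pra91] and [Koz94b]. Residuation makes $0$ absorbing and provides greatest elements $\top=0/0$.

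**Example 2.5.** A *converse* is a monotone operation taking $a\colon n\nrightarrow m$ to $a^\circ\colon m\nrightarrow n$, with $a^{\circ\circ}=a$ and $(ab)^\circ=b^\circ a^\circ$. A *division allegory* [FS90] is a thin $\{\wedge,\vee\}$-VDC with $0$, distributive hom-lattices, and a converse satisfying the modular law
$$ab\wedge c\le(a\wedge cb^\circ)\,b.$$
Any family of sets, with all relations between them, is a division allegory with stars.

## 3. The Type Theory and Its Erasure

### 3.1. Syntax

A *signature* $\Sigma$ consists of a finite nonempty set of types and a set of variables $x\colon n\nrightarrow m$. Finiteness is harmless, since a judgment mentions finitely many types. **We identify the set of types with $G=\mathbb Z/N$.**

Following [Nas24], we call the well-typed terms built from variables and connectives *protypes*. *Proterms* are built from identities and universal cells by substitution, by the inverses of the bijections in Definition 2.2, and by the recursor $(f,e)\mapsto h$. We identify proterms by the least congruence that imposes the VDC axioms and the universal properties, including uniqueness of $h$. The result is the *syntactic $\Omega$-VDC* $\mathbb S(\Sigma)$.

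**Proposition 3.1.** *Every assignment of objects and loose arrows of an $\Omega$-VDC $\mathbb D$ to the types and variables of $\Sigma$ extends uniquely to a strict morphism $\mathbb S(\Sigma)\to\mathbb D$.*

*Proof.* Strictness determines the image of each protype and proterm by induction. The rules generating the congruence hold in $\mathbb D$, so this interpretation is well defined. ∎

Let $|\Sigma|$ be the signature with one type and the same variables. Proposition 3.1 gives the *erasure* morphism
$$|{-}|\colon\mathbb S(\Sigma)\to\mathbb S(|\Sigma|).$$

### 3.2. Semantics

Let $\mathcal K$ be a class of thin models, and let $\mathcal O$ be a set of operations that they all have. We assume that $\mathcal K$ is closed under reindexing along any function into the set of objects. This holds for the models of Example 2.5 given by families of sets. It also holds for classes axiomatized by Horn sentences that are universally quantified over types.

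**Definition 3.2.** The class $\mathcal K$ has the *untyping property* for $\mathcal O$ if the following holds for all parallel $\mathcal O$-terms $a,b$. Whenever $|a|\le|b|$ is valid in all one-object members of $\mathcal K$, the inequation $a\le b$ is valid in all members of $\mathcal K$.

For Horn theories, validity coincides with derivability, so this is the property studied in [Pou12]. An equation is treated as two inequations.

**Definition 3.3.** An *untyping span* for a model $\mathbb D$ consists of:

- a one-object model $\mathbb O\in\mathcal K$;
- subsets $\mathbb P(n,m)\subseteq\mathbb O$, indexed by objects of $\mathbb D$ and closed under the well-typed applications of the operations in $\mathcal O$;
- monotone surjections $\pi\colon\mathbb P(n,m)\to\mathbb D(n,m)$ preserving these operations.

**Proposition 3.4.** *Suppose that every model with finitely many objects has an order-embedding, preserving $\mathcal O$, into a model with an untyping span. Then $\mathcal K$ has the untyping property. Conversely, if a Horn class has the untyping property, each of its members has an untyping span.*

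*Proof.* Suppose $a\le b$ fails under some interpretation. By reindexing and embedding, we may assume that it fails in a model that has a span. Lift the value of each variable along $\pi$. By induction, each term $c\colon n\nrightarrow m$ receives a value $Jc\in\mathbb P(n,m)$. This is the value of $|c|$ in $\mathbb O$, and $\pi Jc$ is the original value of $c$. Since $\pi$ is monotone, $Ja\not\le Jb$.

Conversely, take one variable for each loose arrow of $\mathbb D$, and let $\mathbb O$ be the free one-object model on these variables. Let $\mathbb P(n,m)$ consist of the erasures of the $\mathcal O$-terms $c\colon n\nrightarrow m$, and send $|c|$ to the value of $c$ in $\mathbb D$. The untyping property makes this map well defined and monotone. It is surjective and preserves the operations by construction. ∎

## 4. Untyping for Action Logic

### 4.1. Adjoining bounds

A VDC is *graded* by an abelian group if each loose arrow has a degree, and a cell $\Gamma\Rightarrow C$ exists only when the sum $\deg\Gamma$ of the degrees in $\Gamma$ equals $\deg C$.

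A *graded $\Omega$-VDC* has $1,\cdot,\backslash,/$ for all well-typed arguments. Among the connectives in $\Omega$, it is required to have $\wedge$ and $\vee$ only for arguments of equal degree, and ${}^*$ only for arguments of degree zero. Every $\Omega$-VDC is one, for the trivial group.

For such a $\mathbb D$, define $\overline{\mathbb D}$ by adding two new loose arrows $\bot,\top$ for each pair of objects, and putting
$$\overline{\mathbb D}(\Gamma;C)=
\begin{cases}
\{\bullet\}&\text{if $\Gamma$ contains $\bot$ or $C=\top$},\\
\mathbb D(\Gamma;C)&\text{if all the arrows are old},\\
\varnothing&\text{otherwise}.
\end{cases}$$

**Lemma 4.1.** *$\overline{\mathbb D}$ is an $\Omega$-VDC, and the inclusion preserves the chosen connectives of $\mathbb D$.*

*Proof.* Consider cells $\Gamma_j\Rightarrow B_j$ and $B_1,\dots,B_k\Rightarrow C$. If some $\Gamma_j$ contains $\bot$ or $C=\top$, there is only one possible composite. Otherwise no $B_j$ is $\bot$, because a cell into $\bot$ needs $\bot$ in its source. Hence $C$ and all $B_j$ are old, and so are all $\Gamma_j$. We then compose in $\mathbb D$. The same dichotomy applies to iterated composites and proves the VDC axioms.

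The old connectives keep their universal properties. In each bijection of Definition 2.2, if $\Theta,\Xi,\Gamma$ or $C$ involves a new arrow, both sides are singletons or both are empty. For the star, if $\Gamma$ contains $\bot$ or $C=\top$, then $h$ and both of its equations live in singletons. Otherwise the existence of $f$ forces $\Gamma$ and $C$ to be old.

In the cases not already defined in $\mathbb D$, put:

- $A\cdot B=\bot$ if a factor is $\bot$, and $\top$ otherwise;
- $A\backslash B$ and $B/A$ equal to $\top$ if $A=\bot$ or $B=\top$, and to $\bot$ otherwise;
- $A\wedge\top=\top\wedge A=A$, and $A\wedge B=\bot$ otherwise;
- $A\vee\bot=\bot\vee A=A$, and $A\vee B=\top$ otherwise;
- $\bot^*=1$, and $A^*=\top$ otherwise.

For products and residuals, both sides of the required bijection have at most one element, and they are inhabited under the same condition. For instance, if $A\backslash B=\bot$, then $\overline{\mathbb D}(\Gamma;\bot)$ and $\overline{\mathbb D}(A,\Gamma;B)$ are both inhabited exactly when $\Gamma$ contains $\bot$.

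The clauses for $A\wedge\top$ and $A\vee\bot$ are immediate. In the remaining case for $\wedge$, either one argument is $\bot$ or the arguments have different degrees. So $\Gamma$ has cells to both exactly when it contains $\bot$. In the remaining case for $\vee$, cancellation of degrees shows that $(\Theta,A,\Xi)$ and $(\Theta,B,\Xi)$ both have cells to $C$ exactly when $\Theta$ or $\Xi$ contains $\bot$, or $C=\top$. In both cases the cells are unique.

For $\bot^*=1$, the first equation determines $h$, and the second lives in a singleton. Finally, suppose that $A=\top$ or $\deg A\ne0$. A cell $A,C\Rightarrow C$ then forces $C$ to be new. Given also a cell $\Gamma\Rightarrow C$, either $C=\top$ or $\Gamma$ contains $\bot$. Thus $h$ and its equations again live in singletons. ∎

### 4.2. Folding the objects

Let $\mathbb E$ be an $\Omega$-VDC with object set $G$.

**Definition 4.2.** The one-object VDC $\operatorname{Gr}\mathbb E$ has, as loose arrows of degree $g\in G$, the families
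$$A=(A_i\colon i\nrightarrow i+g)_{i\in G}.$$
A path $\Gamma=(A^1,\dots,A^k)$ with degrees $g_1,\dots,g_k$ determines paths
$$\Gamma_i=(A^1_i,\ A^2_{i+g_1},\ \dots,\ A^k_{i+g_1+\dots+g_{k-1}})$$
in $\mathbb E$. We put
$$\operatorname{Gr}\mathbb E(\Gamma;C)=\prod_{i\in G}\mathbb E(\Gamma_i;C_i)$$
when $\deg\Gamma=\deg C$, and let this set be empty otherwise. Identities and substitution are componentwise.

**Lemma 4.3.** *$\operatorname{Gr}\mathbb E$ is a graded $\Omega$-VDC.*

*Proof.* The unit is $(1_i)_i$. For $A$ of degree $g$ and $B$ of degree $h$, put
$$(A\cdot B)_i=A_i\cdot B_{i+g},\qquad
(A\backslash B)_{i+g}=A_i\backslash B_i,\qquad
(B/A)_i=B_i/A_{i+h-g}.$$
These have degrees $g+h$, $h-g$ and $h-g$. Meets and joins of equal degree, and stars of degree zero, are taken componentwise.

In each required bijection, the two sides impose the same condition on degrees. If it fails, both sides are empty. If it holds, the bijection is a product of bijections in $\mathbb E$, indexed by $G$. For the star, the recursors of the components $f_i,e_i$ form the unique recursor of $f,e$. ∎

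Put $\mathbb O=\overline{\operatorname{Gr}\mathbb E}$, a one-object $\Omega$-VDC. Let $\mathbb P$ be the VDC with object set $G$ whose loose arrows $n\nrightarrow m$ are the families of degree $m-n$, and whose cells are those of $\operatorname{Gr}\mathbb E$. Parallel arrows of $\mathbb P$ have equal degree, and endo-arrows have degree zero. Therefore $\mathbb P$ is an $\Omega$-VDC.

We obtain a span of strict morphisms
$$\mathbb E\xleftarrow{\ \pi\ }\mathbb P\xrightarrow{\ \iota\ }\mathbb O. \tag{1}$$
Here $\iota$ forgets the objects and is bijective on the cells of each frame. The morphism $\pi$ takes the component of an arrow or cell at its source object. It is strict by the formulas of Lemma 4.3. For example, if $B\colon n\nrightarrow p$ and $A\colon m\nrightarrow p$, then $(B/A)_n=B_n/A_m$.

### 4.3. The untyping theorem

**Theorem 4.4.** *For every frame $(\Gamma;C)$ of $\mathbb S(\Sigma)$, the erasure map*
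$$\mathbb S(\Sigma)(\Gamma;C)\longrightarrow\mathbb S(|\Sigma|)(|\Gamma|;|C|)$$
*has a left inverse. Thus a typed sequent is derivable if and only if its erasure is derivable, and two parallel typed proterms are equal if and only if their erasures are equal.*

*Proof.* Apply (1) to $\mathbb E=\overline{\mathbb S(\Sigma)}$. For a variable $x\colon n\nrightarrow m$, let $Jx$ be the family of degree $m-n$ with component $x$ at $n$ and $\bot$ elsewhere. Proposition 3.1 gives strict morphisms
$$J\colon\mathbb S(\Sigma)\to\mathbb P,\qquad I\colon\mathbb S(|\Sigma|)\to\mathbb O,$$
the second determined by $Ix=\iota Jx$. By uniqueness in that proposition, $I\circ|{-}|=\iota J$, and $\pi J$ is the inclusion $\mathbb S(\Sigma)\to\mathbb E$.

Given $f\colon|\Gamma|\Rightarrow|C|$, the cell $If$ has frame $(\iota J\Gamma;\iota JC)$. Define
$$r(f)=\pi\bigl(\iota^{-1}(If)\bigr).$$
This is a cell $\Gamma\Rightarrow C$ of $\mathbb E$ with an old frame, hence a cell of $\mathbb S(\Sigma)$. For a typed cell $d$, we have $r(|d|)=\pi Jd=d$. ∎

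**Corollary 4.5.** *Typed action algebras and typed action lattices have the untyping property for all their operations other than $0$ and $\top$. The same holds for their $*$-continuous versions, and for the versions without $0$.*

*Proof.* Let $\mathbb D$ be a thin $\Omega$-VDC with object set $G$. It embeds in $\mathbb E=\overline{\mathbb D}$. Both $\mathbb E$ and $\mathbb O$ are thin and have least elements. The morphism $\pi$ is surjective on loose arrows, since the other components of a family can be filled with $\bot$. Hence (1) is an untyping span, and Proposition 3.4 applies.

For $*$-continuity, which says that $a^*=\sup_k a^k$, it suffices to check that the constructions preserve this equation. It holds componentwise in $\operatorname{Gr}$, and old suprema survive the adjoining of bounds. It is clear for $\bot$ and $\top$. For an arrow $A$ of nonzero degree, the only common upper bound of $1$ and $A$ is $\top=A^*$. ∎

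## 5. Untyping for Division Allegories

The lattice $\mathbb O$ above is not distributive in general, because arrows of different degrees have join $\top$ and meet $\bot$. We now allow an element to carry a *set* of degrees.

Let $\mathbb D$ be a thin $\{\wedge,\vee\}$-VDC with $0$ and object set $G$. Write $\operatorname{Mat}\mathbb D$ for the set of matrices $M$ with entries $M_{ij}\colon i\nrightarrow j$. It has the entrywise order and the usual product and unit.

**Lemma 5.1.** *$\operatorname{Mat}\mathbb D$ is a one-object thin $\{\wedge,\vee\}$-VDC with $0$. It has a converse or stars when $\mathbb D$ does. The star of a diagonal matrix is computed entrywise on the diagonal.*

*Proof.* The residuals and converse are
$$(M\backslash L)_{jk}=\bigwedge_i M_{ij}\backslash L_{ik},\qquad
(L/M)_{ij}=\bigwedge_k L_{ik}/M_{jk},\qquad
(M^\circ)_{ij}=(M_{ji})^\circ.$$

For stars we use Conway's formula and induction on the number of indices. Write $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ with square diagonal blocks, and put $u=(a\vee bd^*c)^*$. The matrix
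$$\begin{pmatrix}u&ubd^*\\ d^*cu& d^*\vee d^*cubd^*\end{pmatrix}$$
lies above $1$ and $M$. It is transitive because $bd^*c\le u$. Any reflexive transitive matrix above $M$ has its lower diagonal block above $d^*$, and hence its upper diagonal block above $u$. By transitivity it lies above the displayed matrix. Lemma 2.3 now applies, and the diagonal case follows from the formula. ∎

The power set $\mathcal P(G)$ is another one-object model. Its product is $S+T$, its unit is $\{0\}$, its converse is $-S$, and its star is the generated submonoid. Both residuals of $T$ by $S$ equal $\{h:S+h\subseteq T\}$.

**Theorem 5.2.** *Let $\mathcal K$ consist of the thin $\{\wedge,\vee\}$-VDCs with $0$, possibly with converse or stars, that satisfy a given set of Horn axioms not mentioning $\backslash$ or $/$. Suppose that:*

1. *$\mathcal P(\mathbb Z/N)\in\mathcal K$ for every $N\ge1$;*
2. *$\operatorname{Mat}\mathbb D\in\mathcal K$ whenever $\mathbb D\in\mathcal K$ has finitely many objects.*

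*Then $\mathcal K$ has the untyping property for all its operations other than $0$ and $\top$.*

*Proof.* Let $\mathbb D\in\mathcal K$ have object set $G$. The product $\mathbb Q=\mathcal P(G)\times\operatorname{Mat}\mathbb D$ belongs to $\mathcal K$. Put
$$\mathbb O=\{(S,M)\in\mathbb Q: M_{ij}=0\text{ whenever }j-i\notin S\}.$$
This subset contains $0,\top,1$ and is closed under products, meets, joins and converse.

For $q=(S,M)\in\mathbb Q$, let $\sigma q$ be obtained by replacing the entries with $j-i\notin S$ by $0$. It is the greatest element of $\mathbb O$ below $q$. Consequently $\mathbb O$ has residuals $\sigma(p\backslash q)$ and $\sigma(q/p)$.

It is also closed under stars. For $q\in\mathbb O$, the elements $1$, $q$ and $\sigma(q^*)\sigma(q^*)$ belong to $\mathbb O$ and lie below $q^*$. They therefore lie below $\sigma(q^*)$. Lemma 2.3 gives $q^*=\sigma(q^*)$.

Thus $\mathbb O$ is a subalgebra of $\mathbb Q$ for every operation except the residuals. It inherits the Horn axioms, so $\mathbb O\in\mathcal K$.

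Let $\mathbb P(n,m)$ consist of the elements $(\{m-n\},M)$ of $\mathbb O$, and send such an element to $M_{nm}$. This map $\pi$ is monotone and surjective. The sets $\mathbb P(n,m)$ are closed under the well-typed operations, as one sees on the first coordinate.

It remains to check that $\pi$ preserves the operations. Units, meets, joins and converse are immediate, and stars follow from Lemma 5.1. A matrix of degree $m-n$ vanishes in row $n$ and in column $m$, except at $(n,m)$. Since $0$ is absorbing and division by $0$ gives $\top$, only one term contributes to each relevant join or meet:
$$(ML)_{np}=M_{nm}L_{mp},\qquad
(M\backslash L)_{mp}=M_{nm}\backslash L_{np},\qquad
(L/M)_{pn}=L_{pm}/M_{nm}.$$
Here $M$ has type $n\nrightarrow m$, and $L$ has the appropriate type in each formula. The operator $\sigma$ leaves these entries unchanged. We have an untyping span, and Proposition 3.4 applies. ∎

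Call a law $s\le t$ *linear* if:

- $s$ is built from pairwise distinct variables using $1,\cdot,\wedge,{}^\circ$;
- $t$ is a residual-free term in these variables;
- every typing of $s$ extends to $t$, and the law is imposed for every such typing.

The modular law is an example.

**Lemma 5.3.** *If the hom-lattices of $\mathbb D$ are distributive, then $\operatorname{Mat}\mathbb D$ satisfies every linear law of $\mathbb D$. A linear law valid for binary relations holds in $\mathcal P(G)$.*

*Proof.* By distributivity and induction on $s$, the $(i,j)$ entry of $s(\vec M)$ is a join over the typings of $s$ with outer type $i\nrightarrow j$. Each summand is $s$ evaluated on the entries selected by that typing. It lies below $t$ evaluated on the same entries. By induction on $t$, the latter lies below $t(\vec M)_{ij}$.

For the second claim, the map $S\mapsto\{(i,j):j-i\in S\}$ embeds $\mathcal P(G)$ in the relations on $G$ and preserves the operations concerned. ∎

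**Corollary 5.4.** *Division allegories, with or without stars, have the untyping property for all operations other than $0$ and $\top$. This remains true after adding any set of linear laws valid for binary relations.*

*Proof.* Distributivity holds in $\mathcal P(G)$ and is inherited entrywise by matrices. Lemmas 5.1 and 5.3 verify the remaining hypotheses of Theorem 5.2. ∎

**Remark 5.5.** The star-free result also holds for allegories with division that lack $0$, or lack unions altogether. Replace each hom-set by its down-sets. If unions are in the signature, take only those closed under binary joins, including the empty one. Put
$$UV={\downarrow}\{ab:a\in U,\ b\in V\}.$$
The hom-lattices are distributive and composition preserves all joins, so residuals exist. The modular law is inherited, because an element of $UV\cap W$ lies below some $ab\wedge c$ with $a\in U$, $b\in V$, $c\in W$. Finally, $a\mapsto{\downarrow}a$ is an order-embedding that preserves the original operations. Proposition 3.4 applies through this embedding.

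## 6. Examples: Binary Relations

We now take the models to be families of sets, possibly empty, with all relations between them. The one-object models are the algebras of all relations on one set. Theorem 5.2 does not apply to this class, since its model $\mathbb O$ need not be of that form.

**Theorem 6.1.** *Binary relations have the untyping property for $\cdot,\backslash,/,\vee,\wedge,{}^*$.*

*Proof.* Let $(X_n)_{n\in G}$ be disjoint sets with union $R$, and give the points of $X_n$ type $n$. Add four copies $O_0,O_1,K_0,K_1$ of $G$, in which the point $j$ has type $j$. Call the resulting set $X$.

Define a preorder $\preceq$ on $X$. Points within any one of the five parts are equivalent, and the only further comparisons are
$$O_\epsilon\prec R\prec K_\delta,\qquad O_\epsilon\prec K_\delta\qquad(\epsilon,\delta\in\{0,1\}).$$
Let $W_g$ consist of the pairs $u\preceq v$ for which the type of $v$ minus the type of $u$ is $g$. Put $Z_g=W_g\setminus(R\times R)$. We need two facts.

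**(a)** We have $Z_gW_h\cup W_gZ_h\subseteq Z_{g+h}\subseteq Z_gZ_h$.

The first inclusion holds because a point between two points of $R$ belongs to $R$. For the second, one endpoint lies in an added copy of $G$. Choose the middle point in that copy, with the required type.

**(b)** If $(u,v)\notin W_g$, then for every $h$ there is a $w$ with $(v,w)\in Z_h$ and $(u,w)\notin W_{g+h}$.

If $v$ is an added point, take $w$ in the same copy. If $v\in R$, take $w$ in a copy $K_\delta$ not containing $u$. In both cases choose its type so that $(v,w)\in Z_h$. Then $u\preceq w$ implies $u\preceq v$, so $(u,w)\in W_{g+h}$ would imply $(u,v)\in W_g$. The mirror image of (b) holds as well, using $O_0$ and $O_1$.

Now let $\mathbb O$ be the algebra of all relations on $X$, and put
$$\mathbb P(n,m)=\{\rho:Z_{m-n}\subseteq\rho\subseteq W_{m-n}\},\qquad
\pi(\rho)=\rho\cap(X_n\times X_m).$$
The map $\pi$ is monotone and surjective. Closure and preservation are clear for unions and intersections. For composition they follow from (a), since a middle point between points of $R$ lies in $R$ and its type is forced. For stars, $W_0$ is a preorder, and a $W_0$-path between points of $X_n$ stays in $X_n$.

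Let $\rho\in\mathbb P(m,p)$ and $\tau\in\mathbb P(n,p)$. Fact (b) gives $\tau/\rho\subseteq W_{m-n}$, and fact (a) gives $Z_{m-n}\subseteq\tau/\rho$. For $(u,v)\in X_n\times X_m$, consider a $\rho$-successor $w$ of $v$. If $w$ is an added point, then $(u,w)\in Z_{p-n}\subseteq\tau$ automatically. Otherwise $w\in X_p$. Hence $\pi(\tau/\rho)=\pi(\tau)/\pi(\rho)$.

The other residual is symmetric. This is an untyping span, and Proposition 3.4 applies. ∎

Neither converse nor identity can be added. In both examples, let $x\colon n\nrightarrow p$ and $y\colon k\nrightarrow p$. If $v$ has no $y$-successor, then $(w,v)\in x/y$ for every available point $w$.

**Example 6.2 (Converse).** Let $z\colon n\nrightarrow m$ and $a=(x/y)\backslash z$. Consider
$$a\le yy^\circ a\ \vee\ az^\circ z.$$
This holds for relations on one set. Indeed, let $(u,v)\in a$. If $u$ has a $y$-successor, then $(u,v)\in yy^\circ a$. Otherwise $(u,u)\in x/y$, so $(u,v)\in z$ and $(u,v)\in az^\circ z$.

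For a typed countermodel, let $X_n$ be empty, let the other sets be singletons, and let $y$ be empty. The left side is inhabited and the right side is empty.

**Example 6.3 (Identity).** Let $z\colon k\nrightarrow k$ and $r\colon n\nrightarrow k$. Put $a=(x/y)\backslash1_n$ and $c=((1_k\wedge z)y)/y$. Consider
$$car\le zcar\ \vee\ 1_k.$$
This also holds on one set. Suppose $(u,v)\in c$, $(v,v')\in a$ and $(v',u')\in r$. If $v$ has a $y$-successor, then $(u,u)\in z$, so $(u,u')\in zcar$. Otherwise every point $w$ satisfies $(w,v)\in x/y$ and hence equals $v'$. The set is then a singleton, so $u=u'$.

For a typed countermodel, let $X_n,X_p$ be singletons and let $X_k$ have two points. Take $y,z$ empty and $r$ full. The left side is the full relation on $X_k$, while the right side is the identity. No empty set is used here.

By Corollary 5.4, neither erased inequation is derivable from the axioms of one-object division allegories, although both are true of relations on a set.

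## 7. Hypotheses and Constants

Define the *anchored* terms among those without $0$ and $\top$ as follows. Variables are anchored. The terms $ab$ and $a\wedge b$ are anchored if either argument is, $a\vee b$ is anchored if both are, and $a^\circ$ is anchored if $a$ is.

**Proposition 7.1.** *Corollary 4.5 and Theorem 5.2 extend to implications*
$$u_1\le v_1,\ \dots,\ u_k\le v_k\ \Longrightarrow\ a\le b$$
*between well-typed terms without $0$ and $\top$, provided that each $u_j$ is anchored.*

*Proof.* In either span, lift each variable to the family or matrix whose other components are least elements. By induction, the lift $Ju$ of an anchored term has the same property. Thus $Ju\le Jv$ holds if and only if $\pi Ju\le\pi Jv$. An interpretation that satisfies the hypotheses and refutes the conclusion therefore lifts to one in $\mathbb O$ that does the same. ∎

**Remark 7.2.** Some restriction on the constants is necessary, as Pous showed. For example,
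$$x\cdot(\top\backslash y)\le\top\cdot y$$
is derivable without types, because $1\le\top$ gives $\top\backslash y\le y$. It fails for typed relations when the source of $y$ is empty, the other sets are singletons, and $x$ is full.

Some occurrences are harmless. One may allow $\top$ in monotone positions of the left side and antitone positions of the right side, and $0$ in the opposite positions. Replacing these occurrences by fresh variables preserves untyped validity. One then applies the untyping theorem and substitutes the constants back.

## 8. Future Work

Theorem 4.4 shows that erasure is injective on proofs and reflects their existence. We have not proved that it is surjective on proofs, and the inductive star makes this question delicate. It would also be useful to determine exactly which hypotheses can be allowed in Proposition 7.1. Finally, we have used only the loose part of the type theory of [Nas24]. Its tight arrows and product types relate different objects, so erasing them would require a grading compatible with substitution.
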